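\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Ak}{{\mathcal A}}
\newcommand{\Sf}{{\sf S}}
\newcommand{\Mc}{{\mathscr M}}
\newcommand{\e}{{\mathbf e}}
\newcommand{\om}{\omega}
\newcommand{\sig}{\sigma}

\begin{document}

\title[Singular spectrum for substitution automorphisms]{An elementary proof of a singularity criterion for substitution automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bufetov and Solomyak proved that a primitive substitution with irreducible characteristic polynomial has pure singular spectrum if the top Lyapunov exponent of its spectral cocycle is less than half the logarithm of the Perron--Frobenius eigenvalue. We give a short proof that needs no almost everywhere equidistribution, no dimension estimates and no recognizability. It shows, moreover, that no non-zero $L^2$ function has correlations tending to zero.
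\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the spectrum of the shift on a substitution space. Our main result is an elementary proof of the theorem of Bufetov and Solomyak \cite[Theorem 2.4]{BS22}, which gives a sufficient condition for this spectrum to be purely singular in terms of a Lyapunov exponent. The difficulty in that theorem is a mismatch of measures. The exponent is defined almost everywhere on the torus $\T^d$, whereas spectral measures of the $\Z$-action see the cocycle only along orbits starting on the diagonal, a null set. In \cite{BS22} these orbits are controlled by an equidistribution theorem of Host \cite{Host}. Singularity is then obtained from estimates for the local dimension of spectral measures, proved in \cite{BS14,BS20}. Yaari \cite{Yaari} later replaced Host's theorem by a classical metric theorem of Koksma, and extended the criterion to reducible matrices and to certain flows. His proof also passes through pointwise Lyapunov exponents.

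We do not follow individual orbits at all. A hypothetical absolutely continuous component produces a sequence of vector-valued functions on the circle, bounded in $L^2$ and linked to one another by the cocycle. Their squared norms are bounded below by the partial sums of a series whose terms, by the Riemann--Lebesgue lemma, have a positive limit. This is the contradiction. The only fact about the substitution system that we quote is its unique ergodicity. The other tools are the Perron--Frobenius theorem, the spectral theorem and basic measure theory.

Renormalizing an absolutely continuous component until it grows too fast is an idea of Baake, Frank, Grimm and Robinson \cite{BFGR}, developed by Baake, G\"ahler and Ma\~nibo \cite{BGaM} for the diffraction of self-similar tilings. We adapt it to the full dynamical spectrum of the $\Z$-action and carry it out in the mean.

Section 2 fixes the notation, states the theorems and compares the argument with earlier work. In Section 3 the theorems are deduced from two lemmas, which are proved in Section 4. Section 5 contains an example.

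\section{Background and statement of results}

\subsection{Substitutions and spectral measures}
We refer to \cite{Queff} for general background. Let $\Ak=\{0,\ldots,d-1\}$, $d\ge2$, and let $\zeta$ be a substitution, that is, a map from $\Ak$ to non-empty words over $\Ak$. The entry $\Sf(c,a)$ of its matrix $\Sf$ counts the letters $c$ in $\zeta(a)$. Throughout, $\zeta$ is \emph{primitive}: some power of $\Sf$ is strictly positive. We write $\theta>1$ for the Perron--Frobenius eigenvalue of $\Sf$, and
\[
\ell_n=\bigl(|\zeta^n(a)|\bigr)_{a\in\Ak}=(\Sf^t)^n(1,\ldots,1)^t\in\Z^d
\]
for the vector of lengths. By the Perron--Frobenius theorem, $\theta^{-n}\ell_n$ converges to a strictly positive vector $v$ with $\Sf^tv=\theta v$.

Let $X\subset\Ak^\Z$ consist of the sequences all of whose finite subwords occur in the words $\zeta^n(a)$. Let $T$ be the left shift on $X$, and put $[a]=\{x\in X:x_0=a\}$. The substitution is \emph{aperiodic} if $X$ is infinite. It acts on $X$ by concatenation, with $\zeta(x_0)$ starting at position $0$, so that
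\begin{equation}\label{commute}
\zeta^n(T^jx)=T^{|\zeta^n(x_0\ldots x_{j-1})|}\,\zeta^n(x),\qquad n,j\ge0.
\end{equation}
For a primitive substitution, $X$ carries exactly one $T$-invariant Borel probability measure $\mu$, see \cite[Chapter 5]{Queff}.

Put $Uf=f\circ T$ for $f\in L^2(X,\mu)$, and let $\T=\R/\Z$ and $\e(t)=e^{2\pi it}$. The \emph{spectral measure} $\sig_f$ is determined by
\[
\langle U^nf,f\rangle=\int_\T\e(n\om)\,d\sig_f(\om),\qquad n\in\Z.
\]
The system has \emph{pure singular spectrum} if every $\sig_f$ is singular with respect to Lebesgue measure. A finite positive measure on $\T$ is a \emph{Rajchman measure} if its Fourier coefficients tend to zero.

\subsection{The spectral cocycle}
Write $p\preceq w$ if the word $p$ is a prefix of $w$. For $\xi\in\T^d$ and $p=p_1\ldots p_j$, put $\xi(p)=\xi_{p_1}+\cdots+\xi_{p_j}$; the empty word is allowed and gives $0$. Following \cite{BS20,BS22}, define $d\times d$ matrices by
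\begin{equation}\label{matrix}
\Mc_{\zeta^k}(\xi)_{b,c}=\sum_{p:\ pc\,\preceq\,\zeta^k(b)}\e\bigl(-\xi(p)\bigr),\qquad b,c\in\Ak.
\end{equation}
They form a cocycle over the map $\xi\mapsto\Sf^t\xi$ of $\T^d$:
\[
\Mc_{\zeta^k}(\xi)=\Mc_\zeta\bigl((\Sf^t)^{k-1}\xi\bigr)\cdots\Mc_\zeta(\Sf^t\xi)\,\Mc_\zeta(\xi).
\]
We use the Euclidean norm $|\cdot|$ for vectors and the Frobenius norm $\|\cdot\|$ for matrices. If no eigenvalue of $\Sf$ is zero or a root of unity, the base map is ergodic for the Haar measure $m_d$. The top Lyapunov exponent is then the constant, independent of the norm, such that
\begin{equation}\label{chi}
\chi(\Mc_\zeta)=\lim_{k\to\infty}\frac1k\log\|\Mc_{\zeta^k}(\xi)\|\qquad\text{for $m_d$-a.e.\ }\xi,
\end{equation}
see \cite{FK}. This definition applies in the next two theorems.

\subsection{The main results}

\begin{theorem}[{\cite[Theorem 2.4]{BS22}}]\label{thm1}
Suppose that $\zeta$ is primitive and aperiodic, that the characteristic polynomial of $\Sf$ is irreducible over $\Q$, and that
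\begin{equation}\label{gap}
\chi(\Mc_\zeta)<\tfrac12\log\theta.
\end{equation}
Then $(X,T,\mu)$ has pure singular spectrum.
\end{theorem}

The companion result for reducible matrices, proved in \cite{BS22} by means of a theorem of Meiri \cite{Meiri}, follows from the same argument.

\begin{theorem}[{\cite[Theorem 2.5]{BS22}}]\label{thm2}
Suppose that $d=2$, that $\zeta$ is primitive and aperiodic with $|\zeta(0)|\ne|\zeta(1)|$, and that both eigenvalues of $\Sf$ are integers of modulus greater than one. Then \eqref{gap} implies that $(X,T,\mu)$ has pure singular spectrum.
\end{theorem}

The hypotheses of either theorem imply those of the following one, whose conclusion is stronger.

\begin{theorem}\label{thm3}
Let $\zeta$ be primitive, and assume that
\begin{enumerate}
\item[(A)] $|\langle m,\ell_n\rangle|\to\infty$ as $n\to\infty$, for every $m\in\Z^d\setminus\{0\}$;
\item[(B)] $\displaystyle\int_{\T^d}\log\bigl(1+\|\Mc_{\zeta^k}\|^2\bigr)\,dm_d<k\log\theta$ for some $k\ge1$.
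\end{enumerate}
If $f\in L^2(X,\mu)$ and $\langle U^nf,f\rangle\to0$, then $f=0$. In particular, $(X,T,\mu)$ has pure singular spectrum.
\end{theorem}

\subsection{Discussion}
Lemma~\ref{lem-tower} below plays the role of the Kakutani--Rokhlin towers with bases $\zeta^n[a]$. These are usually obtained from Moss\'e's recognizability theorem \cite{Mosse}. A partition of unity is all we need, so we can do without that theorem, and without aperiodicity. The measure built in the proof of the lemma is an instance of the measure transfer studied by B\'edaride, Hilion and Lustig \cite{BHL}. Expressing the bases of one stage through translates of the bases of a later stage is the usual source of Riesz products, both for rank one maps \cite{Bourgain,CN} and for substitutions \cite{Queff,BS14}.

Our verification of (A) rests on the rational independence of the coordinates of $v$, which Yaari \cite[Section 2]{Yaari} uses to obtain almost everywhere equidistribution. We need only the weak convergence in Lemma~\ref{lem-weak}. This holds for every Rajchman measure, which accounts for the stronger conclusion of Theorem~\ref{thm3}. We have not found that conclusion in the literature. For random $S$-adic systems, Solomyak \cite{Sol24} obtained a related almost sure statement: singularity with respect to a continuous measure chosen in advance.

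\section{Proofs of the main results}

\begin{lemma}\label{lem-tower}
For a primitive substitution $\zeta$ there are functions $f_{n,a}\in L^2(X,\mu)$, $n\ge0$, $a\in\Ak$, such that
\begin{enumerate}
\item[(i)] $\sum_a\|f_{n,a}\|_2^2\le\theta^{-n}$;
\item[(ii)] $\displaystyle f_{n,c}=\sum_{b}\ \sum_{p:\ pc\,\preceq\,\zeta^k(b)}U^{-|\zeta^n(p)|}f_{n+k,b}$ for every $k\ge1$;
\item[(iii)] the functions $U^jf_{n,a}$, for all $j\in\Z$, $n$ and $a$, span a dense subspace.
\end{enumerate}
\end{lemma}

One may think of $f_{n,a}$ as the indicator of $\zeta^n[a]$.

\begin{lemma}\label{lem-weak}
Assume {\rm(A)}. If $\sig$ is a Rajchman measure, $w\in L^1(\sig)$ and $g\in C(\T^d)$, then
\[
\lim_{n\to\infty}\int_\T w(\om)\,g(\om\ell_n)\,d\sig(\om)=\int_\T w\,d\sig\cdot\int_{\T^d}g\,dm_d.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Suppose that $\langle U^nf,f\rangle\to0$, so that $\sig=\sig_f$ is a Rajchman measure. By the spectral theorem, the assignment $U^jf\mapsto\e(j\om)$ identifies the closed span of $\{U^jf\}_{j\in\Z}$ isometrically with $L^2(\sig)$. The orthogonal projection onto this span commutes with $U$. Composing the two maps, we get a contraction
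\[
J:L^2(X,\mu)\to L^2(\sig),\qquad JU=\e(\om)J,\qquad\|Jf\|_2=\|f\|_2.
\]
Consider the row vectors $F_n=\theta^{n/2}(Jf_{n,a})_{a\in\Ak}$. For $\xi=\om\ell_n$ we have $\xi(p)=\om|\zeta^n(p)|$. Hence parts (i) and (ii) of Lemma~\ref{lem-tower} and the definition \eqref{matrix} give
\begin{equation}\label{renorm}
\int_\T|F_n|^2\,d\sig\le1,\qquad
F_n(\om)=\theta^{-k/2}F_{n+k}(\om)\,\Mc_{\zeta^k}(\om\ell_n)\quad\sig\text{-a.e.}
\end{equation}
Take $k$ from (B) and put
\[
g=k\log\theta-\log\bigl(1+\|\Mc_{\zeta^k}\|^2\bigr).
\]
This function is continuous on $\T^d$, its integral is positive, and \eqref{renorm} yields
\[
|F_{n+k}(\om)|^2\ge|F_n(\om)|^2\,e^{g(\om\ell_n)}\quad\sig\text{-a.e.}
\]
Fix $n$, apply this inequality $N$ times, and use $e^t\ge t$:
\begin{align*}
1\ \ge\ \int_\T|F_{n+Nk}|^2\,d\sig
&\ \ge\ \int_\T|F_n(\om)|^2\exp\Bigl(\sum_{j=0}^{N-1}g(\om\ell_{n+jk})\Bigr)\,d\sig(\om)\\
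&\ \ge\ \sum_{j=0}^{N-1}\int_\T|F_n(\om)|^2\,g(\om\ell_{n+jk})\,d\sig(\om).
\end{align*}
By Lemma~\ref{lem-weak}, the terms of the last sum tend to $\int|F_n|^2d\sig\cdot\int g\,dm_d$ as $j\to\infty$. Since $N$ is arbitrary, this limit cannot be positive, and so $F_n=0$. Thus $J$ vanishes on all the functions $U^jf_{n,a}$. By Lemma~\ref{lem-tower}(iii) we have $J=0$, whence $f=0$.

Finally, the absolutely continuous part of any spectral measure $\sig_h$ is the spectral measure of a spectral projection of $h$. It is a Rajchman measure by the Riemann--Lebesgue lemma, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We check (A) and (B). The set $\{m\in\Q^d:\langle m,v\rangle=0\}$ is a proper subspace of $\Q^d$. It is $\Sf$-invariant, because $\langle\Sf m,v\rangle=\theta\langle m,v\rangle$. As the characteristic polynomial is irreducible, this subspace is zero. Therefore $\theta^{-n}\langle m,\ell_n\rangle\to\langle m,v\rangle\ne0$ for every $m\in\Z^d\setminus\{0\}$, which gives (A).

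The functions $\frac1k\log(1+\|\Mc_{\zeta^k}\|^2)$ take values between $0$ and $\log(1+\max\|\Mc_\zeta\|^2)$. By \eqref{chi}, they converge a.e.\ to $\max\{2\chi(\Mc_\zeta),0\}$, which is less than $\log\theta$ by \eqref{gap}. Bounded convergence gives (B).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Condition (B) follows as above. The second eigenvalue satisfies $1<|\theta_2|<\theta$, and $\langle m,\ell_n\rangle=\alpha\theta^n+\beta\theta_2^n$, with $\alpha,\beta$ depending on $m$. The vectors $\ell_0$ and $\ell_1$ are linearly independent, since $|\zeta(0)|\ne|\zeta(1)|$. Hence $(\alpha,\beta)\ne(0,0)$ for $m\ne0$, and (A) holds.
\end{proof}

\section{Proofs of the lemmas}

\subsection{Proof of Lemma~\ref{lem-tower}}
Let $\mu_a$ be the restriction of $\mu$ to $[a]$, and set $\nu_{n,a}=\theta^{-n}\zeta^n_*\mu_a$, where the star denotes push-forward. This measure is carried by the sequences that have the word $\zeta^n(a)$ starting at position $0$. We claim that, for every $n$,
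\begin{equation}\label{decomp}
\mu=\sum_a\ \sum_{0\le j<|\zeta^n(a)|}T^j_*\nu_{n,a}.
\end{equation}
Denote the right-hand side by $\nu$. Telescoping and \eqref{commute} give
\[
T_*\nu-\nu=\sum_a\bigl(T_*^{|\zeta^n(a)|}\nu_{n,a}-\nu_{n,a}\bigr)=\theta^{-n}\zeta^n_*(T_*\mu-\mu)=0,
\]
so $\nu=t\mu$ for some $t$, by unique ergodicity. Evaluating both sides on the sets $[c]$, we find that $u=(\mu[a])_{a\in\Ak}$ satisfies $\theta^{-n}\Sf^nu=tu$. The scalar product with $v$ shows that $t=1$, and \eqref{decomp} is proved.

In particular, $\nu_{n,a}\le\mu$, and we define $f_{n,a}=d\nu_{n,a}/d\mu$. The density of $T^j_*\nu_{n,a}$ is $U^{-j}f_{n,a}$, so
\begin{equation}\label{unity}
f_{n,a}\ge0,\qquad\sum_a\ \sum_{0\le j<|\zeta^n(a)|}U^{-j}f_{n,a}=1,\qquad\sum_a\int f_{n,a}\,d\mu=\theta^{-n}.
\end{equation}

(i) This follows from \eqref{unity}, since $f_{n,a}^2\le f_{n,a}$.

(ii) Write \eqref{decomp} with $k$ in place of $n$ and restrict it to $[c]$:
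\[
\mu_c=\sum_b\ \sum_{p:\ pc\,\preceq\,\zeta^k(b)}T^{|p|}_*\nu_{k,b}.
\]
Apply $\theta^{-n}\zeta^n_*$ to both sides. Almost every sequence with respect to $\nu_{k,b}$ has $p$ starting at position $0$, so by \eqref{commute},
\[
\nu_{n,c}=\sum_b\ \sum_{p:\ pc\,\preceq\,\zeta^k(b)}T^{|\zeta^n(p)|}_*\nu_{n+k,b}.
\]
It remains to pass to densities.

(iii) It suffices to approximate the indicator $\varphi$ of a set determined by the coordinates $x_{-r},\ldots,x_r$. By \eqref{unity},
\[
\varphi=\sum_a\ \sum_{0\le j<|\zeta^n(a)|}\varphi\cdot U^{-j}f_{n,a}.
\]
The function $U^{-j}f_{n,a}$ vanishes a.e.\ outside the set of sequences having $\zeta^n(a)$ starting at position $-j$. If $r\le j<|\zeta^n(a)|-r$, then $\varphi$ is constant on this set, so the corresponding term is either $0$ or $U^{-j}f_{n,a}$. At most $2r$ values of $j$ remain for each $a$. By \eqref{unity}, the sum $R_n$ of these remaining terms satisfies $0\le R_n\le1$, and
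\[
\|R_n\|_2^2\le\int R_n\,d\mu\le2r\theta^{-n}\to0.
\]
This proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem-weak}}
The integral on the left and the product on the right are bilinear in $(w,g)$ and bounded in modulus by $\|w\|_{L^1(\sig)}\|g\|_\infty$, uniformly in $n$. Trigonometric polynomials are dense in $L^1(\sig)$ and in $C(\T^d)$, so we may take $w(\om)=\e(r\om)$ and $g(\xi)=\e(\langle m,\xi\rangle)$, with $r\in\Z$ and $m\in\Z^d$. For $m=0$ there is nothing to prove. For $m\ne0$ the right-hand side is zero, and the integral on the left equals
\[
\int_\T\e\bigl((r+\langle m,\ell_n\rangle)\om\bigr)\,d\sig(\om).
\]
It tends to zero by (A) and the Rajchman property. \qed

\section{An example}

Condition (B) can be checked without reference to the Lyapunov exponent. We illustrate this on the family $0\mapsto01^q$, $1\mapsto0$ from \cite{BGrM}, using the type of estimate found there and in \cite[Section 5]{BS22}. The eigenvalues are $\theta=\frac12(1+\sqrt{1+4q})$ and $1-\theta$. For $q\ge3$ both exceed one in modulus, so (A) holds as in the proof of Theorem~\ref{thm2}, where integrality was not used. With $z=\e(-\xi_1)\ne1$,
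\[
1+\|\Mc_\zeta(\xi)\|^2=3+\Bigl|\frac{z^q-1}{z-1}\Bigr|^2\le\frac{3|z-1|^2+4}{|z-1|^2}=\frac{|z-3|^2}{|z-1|^2}.
\]
By Jensen's formula, the logarithm of the right-hand side has integral $\log9$. Thus (B) holds with $k=1$ when $\theta>9$, that is, for $q\ge73$. In fact $\chi(\Mc_\zeta)=0$ for every $q\ge3$, see \cite[Section 3]{Sol25}, so Theorem~\ref{thm3} applies to all these substitutions.

\end{document}
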